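\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{{\sf E}}\def\P{{\sf P}}\def\H{{\sf H}}
\def\eps{\varepsilon}\def\df{{\rm def}}\def\val{{\rm val}}\def\WW{{\cal W}}

\title{Large deviations and local-global convergence\\ of graphs with bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Two notions of convergence for bounded degree graphs are designed to capture both local and global structure. Local-global convergence records the neighborhood statistics of all colorings, while large deviations (LD) convergence counts the colorings with given edge statistics. Borgs, Chayes and Gamarnik left open how the two are related. We show that LD-convergence does not imply local-global convergence, even for cubic graphs. The implication does hold for graphs with marks that tell the neighbors of each node apart. If the nodes carry independent random labels, then LD, local-global and partition convergence are all equivalent.

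In physical language, the last result rests on the fact that every free energy is uniformly approximated by a ground state energy in a random environment on the same graph. The proof orders the nodes at random, as Borgs, Chayes, Kahn and Lov\'asz did at high temperature, but needs no decay of correlations.
\end{abstract}

\section{Introduction}

For dense graphs, it does not matter whether convergence is defined through subgraph densities, through quotients, or through microcanonical free energies \cite{BCLSV}. For graphs with bounded degree these approaches separate. Local convergence \cite{BS} controls the free energies of spin models at high temperature, and is in turn determined by them \cite{BCKL}; see \cite{MR} for a recent extension of the first statement. But it cannot tell a random regular graph from a random regular bipartite graph, and two stronger notions have been proposed.

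The first is {\it local-global convergence}, introduced by Bollob\'as and Riordan \cite{BR} and developed by Hatami, Lov\'asz and Szegedy \cite{HLS}. It asks which distributions of colored neighborhoods can be produced by coloring the nodes. The second is {\it LD-convergence}, due to Borgs, Chayes and Gamarnik \cite{BCG}. It looks only at the sizes of the color classes and the numbers of edges between them, but asks how many colorings produce each outcome. Both notions imply local convergence and partition convergence, and the second also implies the convergence of all free energies (right-convergence). The relation between the two was left open in \cite{BCG}, and to our knowledge neither implication has been decided since.

There is a good reason to expect LD-convergence to imply local-global convergence. It is shown in \cite{BCKL} that counting homomorphisms recovers the neighborhood statistics of a graph, and one would like to apply this to the graph together with a coloring. We prove that the implication is nevertheless false (Theorem \ref{T:NO}). Our example consists of regular bipartite graphs that no spin model can distinguish, although only every second one has a set of nodes meeting all neighborhoods exactly once. The expected argument does work if the neighbors of every node can be told apart (Theorem \ref{T:PORT}).

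We also show that the equivalences of the dense theory return once the nodes carry random labels. Partition convergence, local-global convergence and LD-convergence then coincide (Theorem \ref{T:LABEL}). In particular, local-global convergence with random labels implies LD-convergence and right-convergence at every temperature. Whether the labels can be dropped from this last statement remains open.

The main tool for Theorem \ref{T:LABEL} comes from \cite{BCKL}: order the nodes at random, and write the free energy as a sum of conditional terms, one for each node. In that paper Dobrushin uniqueness makes each term a function of a bounded neighborhood. At low temperature the terms are not local. We treat the conditional distributions as colors to be chosen optimally, and use the random order to show that they can be chosen in a bounded number of rounds.

\section{Preliminaries}

All graphs have degrees at most $D$, and are simple unless called multigraphs. We write $n=|G|$ for the number of nodes, and assume that it tends to infinity along every sequence considered. A graph may be {\it marked}, which means that it comes with a map $m$ from its nodes to a finite set that is fixed along the sequence.

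\subsection{Quotients and neighborhood statistics}

Let $\sigma:V(G)\to[k]$ be a coloring, not necessarily proper. The {\it type} of a node is its mark together with its color. The {\it quotient} $G/\sigma$ lists the number of nodes of each type and the number of ordered adjacent pairs of each pair of types, all divided by $n$. We regard it as a point of the compact convex set of pairs $(x,X)$, where $x$ is a probability vector and $X$ is a nonnegative symmetric matrix with sum at most $D$.

Let $B(v,r)$ be the ball of radius $r$ about $v$. We denote by $P_r(G,\sigma)$ the distribution of this rooted ball, with its marks and colors, for a uniform random $v$. Such distributions are compared in total variation. For a continuous function $f$ on the appropriate space, put
\begin{gather*}
\Gamma(G,f)=\max_\sigma f(G/\sigma),\qquad
\Gamma_r(G,f)=\max_\sigma f(P_r(G,\sigma)),\\
\Lambda(G,f)=\frac1n\ln\sum_\sigma e^{nf(G/\sigma)}.
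\end{gather*}
Thus $\Gamma$ is a ground state energy and $\Lambda$ is a free energy.

\subsection{Notions of convergence}

A sequence $(G_j)$ is
\begin{itemize}
\item {\it partition convergent} if $\Gamma(G_j,f)$ converges for all $k$ and $f$;
\item {\it local-global convergent} if $\Gamma_r(G_j,f)$ converges for all $k$, $r$ and $f$;
\item {\it LD-convergent} if $\Lambda(G_j,f)$ converges for all $k$ and $f$;
\item {\it right-convergent} if $\Lambda(G_j,f)$ converges for all $k$ and all linear $f$.
\end{itemize}
These are the usual definitions in functional form. The first two say that the sets of quotients, or of colored neighborhood distributions, converge in the Hausdorff metric. By the theorems of Varadhan and Bryc \cite[Sections 4.3--4.4]{DZ}, the third says that the quotient by a uniform random $k$-coloring satisfies a large deviation principle with speed $|G_j|$ for every $k$, as in \cite{BCG}. The fourth is the convergence of normalized logarithms of homomorphism numbers into all graphs with positive weights. By uniform approximation, it is enough to consider Lipschitz functions $f$.

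We say that an unmarked sequence converges in one of these senses {\it with random labels} if the following holds for every $\ell\ge1$: when the nodes are marked independently and uniformly from $[\ell]$, the expectations of the corresponding quantities converge. For Lipschitz $f$, changing one label changes each quantity by $O(1/n)$, so we could equally well require convergence in probability. The case $\ell=1$ is ordinary convergence.

\subsection{Entropy and concentration}

We write $\H$ for entropy, with natural logarithms, and use three standard facts.

\smallskip\noindent
(i) {\it The Gibbs principle.} Every random coloring $Y$ satisfies
\begin{equation}\label{GIBBS}
n\,\E f(G/Y)+\H(Y)\le n\Lambda(G,f),
\end{equation}
with equality if $\P(Y=\sigma)$ is proportional to $e^{nf(G/\sigma)}$.

\smallskip\noindent
(ii) {\it Marton's inequality} \cite{Ma}. If a distribution on $[k]^S$ has relative entropy $\kappa$ with respect to a product distribution, then the two can be coupled with expected Hamming distance at most $\sqrt{|S|\kappa/2}$.

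\smallskip\noindent
(iii) {\it Bounded differences} \cite{Mc}. If $F$ is a function of $n$ independent variables, and changing one of them changes $F$ by at most $c$, then $\E e^{\lambda(F-\E F)}\le e^{\lambda^2nc^2/8}$ for every real $\lambda$.

\section{LD-convergence does not imply local-global convergence}

\begin{theorem}\label{T:NO}
For every $d\ge3$ there is a sequence of $d$-regular bipartite graphs that is LD-convergent but not local-global convergent.
\end{theorem}

By \cite{BCG}, such a sequence is also locally convergent, right-convergent and partition convergent. So these three properties together do not imply local-global convergence either.

The graphs are built from random lifts. If $B$ is a multigraph, then a {\it random $N$-lift} of $B$ is obtained by replacing every node by a fiber of $N$ nodes, and every edge by an independent uniform perfect matching between the corresponding fibers.

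\subsection{Free energy of random lifts}

On $d$-regular graphs, node weights can be distributed among the edges. Hence for every linear $f$ there is a symmetric function $\gamma:[k]^2\to\mathbb R$ such that $e^{n\Lambda(G,f)}$ equals
\[
Z(G,\gamma)=\sum_\sigma\exp\Bigl(\sum_{uv\in E(G)}\gamma(\sigma(u),\sigma(v))\Bigr).
\]
For the law $\nu$ of a pair $(X,Y)$ of random colors, define
\[
\Phi_\gamma(\nu)=\E\gamma(X,Y)+\H(X,Y)-\frac{d-1}{d}\bigl(\H(X)+\H(Y)\bigr),
\]
and let $\Phi(\gamma)=\max_\nu\Phi_\gamma(\nu)$. On pairs of colors, define $\gamma^{(2)}((x,x'),(y,y'))=\gamma(x,y)+\gamma(x',y')$, so that $Z(G,\gamma^{(2)})=Z(G,\gamma)^2$.

For random regular bipartite graphs, the content of the next two lemmas is due to Galanis, \v Stefankovi\v c and Vigoda \cite{GSV}, who used matrix norms. We need the observation that the answer is the same for lifts of every regular bipartite base.

\begin{lemma}\label{L:TENSOR}
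$\Phi(\gamma^{(2)})\le2\Phi(\gamma)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $((X,X'),(Y,Y'))$. We have
\begin{gather*}
\H(X,X',Y,Y')=\H(X,Y)+\H(X',Y'\mid X,Y),\\
\H(X,X')\ge\H(X)+\H(X'\mid X,Y),\qquad
\H(Y,Y')\ge\H(Y)+\H(Y'\mid X,Y).
\end{gather*}
So $\Phi_{\gamma^{(2)}}(\nu)$ is at most the value of $\Phi_\gamma$ at the law of $(X,Y)$, plus its average value at the conditional law of $(X',Y')$ given $(X,Y)$. Each of these is at most $\Phi(\gamma)$.
\end{proof}

\begin{lemma}\label{L:LIFT}
Let $F$ be a random $N$-lift of a fixed $d$-regular bipartite multigraph $B$. For every $\gamma$, we have $\ln Z(F,\gamma)/|E(F)|\to\Phi(\gamma)$ in probability as $N\to\infty$.
\end{lemma}

\begin{proof}
Orient the edges of $B$ from one class of the bipartition to the other. A coloring of $F$ determines an empirical distribution $\nu_u$ of colors over each node $u$ of $B$. Over each edge $e=uv$ it determines a distribution $\nu_e$ of pairs of colors, with marginals $\nu_u$ and $\nu_v$. Let $M(\nu)$ be the number of sequences of length $N$ with empirical distribution $\nu$. Counting matchings gives
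\[
\E Z(F,\gamma)=\sum\ \prod_uM(\nu_u)\prod_{e=uv}\frac{M(\nu_e)}{M(\nu_u)M(\nu_v)}\exp(N\E_{\nu_e}\gamma),
\]
where the sum runs over all consistent systems of distributions with denominator $N$. This is the first moment computation of \cite{Vo}.

There are polynomially many terms, and $\ln M(\nu)=N\H(\nu)+O(\ln N)$. As $B$ is $d$-regular, the logarithm of a term is $N\sum_e\Phi_\gamma(\nu_e)+O(\ln N)$. This is at most $|E(F)|\Phi(\gamma)+O(\ln N)$. As $B$ is bipartite, we may also put the same nearly optimal $\nu$ on every edge. Therefore
\[
\ln\E Z(F,\gamma)=|E(F)|\Phi(\gamma)+o(N).
\]
Write $Z=Z(F,\gamma)$. Applying this formula to $\gamma^{(2)}$ and using Lemma \ref{L:TENSOR}, we get $\E Z^2\le(\E Z)^2e^{o(N)}$. The Paley--Zygmund inequality then gives $\P(Z\ge\E Z/2)\ge e^{-o(N)}$.

Switching two edges of one matching changes $\ln Z$ by at most $4\max|\gamma|$. Exposing the matchings edge by edge and using Azuma's inequality, we get
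\[
\P(|\ln Z-\E\ln Z|\ge\eps N)\le2e^{-c\eps^2N},
\]
where $c>0$ depends only on $B$ and $\gamma$. Comparing the two probabilities shows that $\E\ln Z\ge\ln\E Z-o(N)$. Jensen's inequality gives $\E\ln Z\le\ln\E Z$, and the lemma follows.
\end{proof}

\subsection{Perfect domination}

Let $\Theta_d$ consist of two nodes joined by $d$ parallel edges. The following is a first moment estimate of the kind used in \cite{BSz}. Neighbors are counted with multiplicity.

\begin{lemma}\label{L:DOM}
For $d\ge3$ there is an $\eps>0$ such that a random $N$-lift of $\Theta_d$ has the following property with probability tending to $1$: for every set $S$ of nodes, at least $\eps N$ nodes fail to have exactly one neighbor in $S$.
\end{lemma}

\begin{proof}
Suppose that $S$ violates the property, and let $S'$ be its part in the first fiber. Counting the edges that leave $S'$ shows that $s=|S'|$ satisfies $|s/N-1/d|\le\eps$.

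For a fixed set $S'$, its images under the $d$ matchings are independent uniform $s$-subsets of the second fiber. All but $\eps N$ nodes of this fiber must lie in exactly one image. The number of $d$-tuples of subsets with this property is at most $d^N\sum_{i\le\eps N}\binom Ni2^{di}$. Hence the probability that some $S$ violates the property is at most
\[
\sum_{|s/N-1/d|\le\eps}\binom Ns^{1-d}d^N\sum_{i\le\eps N}\binom Ni2^{di}
\le\exp\Bigl(N\bigl(\ln d-(d-1)\eta_d+\delta(\eps)\bigr)+o(N)\Bigr).
\]
Here $\eta_d$ is the entropy of the distribution $(1/d,1-1/d)$, and $\delta(\eps)\to0$ as $\eps\to0$. For $d\ge3$,
\[
d\bigl((d-1)\eta_d-\ln d\bigr)=(d-1)^2\ln\frac d{d-1}-\ln d>\frac{(d-1)^2}d-\ln d>0.
\]
So the bound tends to $0$ if $\eps$ is small.
\end{proof}

\subsection{Disjoint copies}

Taking many copies of a graph makes its entropy function concave, and a concave function is determined by linear tests.

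\begin{lemma}\label{L:COPIES}
Let $(F_j)$ be right-convergent, and let $G_j$ be the disjoint union of $j$ copies of $F_j$. Then $(G_j)$ is LD-convergent.
\end{lemma}

\begin{proof}
Fix $k$. The set $Q_j$ of quotients of $F_j$ has size polynomial in $|F_j|$. For $y\in Q_j$, let $e^{s(y)|F_j|}$ be the number of colorings with quotient $y$, so that $0\le s(y)\le\ln k$. Let $K_j$ be the convex hull of the points $(y,0)$ and $(y,s(y))$ with $y\in Q_j$.

For linear $\theta$ and $\lambda>0$, we have
\[
\max_{(y,t)\in K_j}\bigl(\theta(y)+\lambda t\bigr)=\lambda\Lambda(F_j,\theta/\lambda)+o(1),
\]
and this converges. For $\lambda\le0$ the maximum is $\max_{Q_j}\theta$. It is within $\lambda'\ln k$ of the maximum for any $\lambda'>0$, so it converges as well. Thus the support functions of the uniformly bounded convex sets $K_j$ converge, and so the sets converge in the Hausdorff metric.

Now let $f$ be continuous. Group the colorings of $G_j$ according to the quotients $y_1,\dots,y_j$ of the copies. There are $e^{o(|G_j|)}$ groups, so
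\[
\Lambda(G_j,f)=\max_{y_1,\dots,y_j\in Q_j}\Bigl(f\Bigl(\frac1j\sum_iy_i\Bigr)+\frac1j\sum_is(y_i)\Bigr)+o(1).
\]
This maximum is at most $\max_{K_j}(f(y)+t)$. Conversely, by Carath\'eodory's theorem every point of $K_j$ is a convex combination of a bounded number of the defining points. Raising their last coordinates to $s(y)$ can only increase $f(y)+t$, and rounding the coefficients to multiples of $1/j$ changes it by $o(1)$. Hence $\Lambda(G_j,f)=\max_{K_j}(f(y)+t)+o(1)$, which converges.
\end{proof}

\subsection{Proof of Theorem \ref{T:NO}}

Enumerate the rational-valued symmetric functions $\gamma$, for all $k$. We choose simple graphs $F_j$ with $|F_j|\ge j$ such that
\[
\Bigl|\frac{\ln Z(F_j,\gamma)}{|E(F_j)|}-\Phi(\gamma)\Bigr|\le\frac1j
\]
for the first $j$ of these functions. For even $j$, let $F_j$ be a lift of $K_{d,d}$, which is possible by Lemma \ref{L:LIFT}. For odd $j$, let $F_j$ be a lift of $\Theta_d$ with the property in Lemma \ref{L:DOM}. This is possible too, since a random lift of $\Theta_d$ is simple with probability tending to $e^{-d(d-1)/2}>0$ \cite{EK}.

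Both $\ln Z(F_j,\gamma)/|E(F_j)|$ and $\Phi(\gamma)$ are $1$-Lipschitz in $\gamma$ in the maximum norm. So $(F_j)$ is right-convergent. By Lemma \ref{L:COPIES}, the sequence $(G_j)$, where $G_j$ consists of $j$ copies of $F_j$, is LD-convergent.

For a distribution $P$ of $2$-colored balls of radius $1$, let $f(P)$ be the probability that the root has exactly one neighbor of color $1$. If $j$ is even, give color $1$ to the fibers over one node from each class of $K_{d,d}$. This shows that $\Gamma_1(G_j,f)=1$. If $j$ is odd, then Lemma \ref{L:DOM}, applied in each copy, gives $\Gamma_1(G_j,f)\le1-\eps/2$. So $(G_j)$ is not local-global convergent.\qed

\section{With random labels the notions are equivalent}

\begin{theorem}\label{T:LABEL}
For a sequence of graphs with bounded degree, the following are equivalent:

{\rm(a)} it is partition convergent with random labels;

{\rm(b)} it is local-global convergent with random labels;

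{\rm(c)} it is LD-convergent with random labels.

\noindent In particular, each of them implies that the sequence itself is local-global convergent, LD-convergent and right-convergent.
\end{theorem}

The substance is that (a) implies the other two statements. We treat these implications in turn.

\subsection{Free energies via random ordering}

\begin{prop}\label{P:GROUND}
Fix $k$, a set of marks, a Lipschitz function $f$ on quotients, and $\eps>0$. There are integers $\ell'$ and $k'$ and a continuous function $g$ such that every marked graph $G$ satisfies
\[
\bigl|\Lambda(G,f)-\E\,\Gamma((G,U),g)\bigr|\le\eps.
\]
Here $(G,U)$ is $G$ with additional independent uniform marks from $[\ell']$, and $\Gamma$ is a maximum over $k'$-colorings.
\end{prop}

Choose $L$ so that recoloring one node changes $f(G/\sigma)$ by at most $L/n$. We shall use three large integers $T$, $q$ and $b$, chosen in this order.

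Give each node an independent uniform {\it round} $t(v)\in[T]$, and let $V_s=t^{-1}(s)$. For a coloring $X$, let $X_{<s}$ be its restriction to $V_1\cup\dots\cup V_{s-1}$. The first lemma is an entropy form of the random ordering formula of \cite{BCKL} (see also \cite{AP}), with the order coarsened to $T$ steps.

\begin{lemma}\label{L:ORDER}
For every random $k$-coloring $X$ that is independent of $t$,
\[
\E_t\sum_v\H(X_v\mid X_{<t(v)})\le\H(X)+\frac{n\ln k}T.
\]
\end{lemma}

\begin{proof}
Let the times $\omega_v$ be independent and uniform in $(0,1]$, and let $t(v)=\lceil T\omega_v\rceil$. Put
\[
\phi_v(x)=\E_\omega\H\bigl(X_v\mid X_w:\ w\ne v,\ \omega_w\le x\bigr).
\]
This function is nonincreasing, with values in $[0,\ln k]$. Apply the chain rule in the order of the times and average. This gives $\H(X)=\sum_v\int_0^1\phi_v(x)\,dx$. The left side in the lemma is $\sum_v\frac1T\sum_{s=0}^{T-1}\phi_v(s/T)$. Each of these Riemann sums exceeds its integral by at most $(\ln k)/T$.
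\end{proof}

We now describe the free energy as the value of a game, in the spirit of the control representations of \cite{DE}. A {\it rule} is a map $a:[q]\to[k]$. Let $h(a)$ be the entropy of $a(\xi)$ for a uniform $\xi\in[q]$. The game is played with $t$ fixed and known. In round $s$ the player chooses a rule $a_v$ for each $v\in V_s$. Then independent uniform {\it coins} $\xi_v\in[q]$ are drawn, and $v$ receives the color $Y_v=a_v(\xi_v)$. The payoff is
\begin{equation}\label{PAY}
f(G/Y)+\frac1n\sum_vh(a_v).
\end{equation}
Let $\val(t)$ be the largest expected payoff. By backward induction, it is attained by a strategy in which the rules of round $s$ are functions of $Y_{<s}$. Private randomness cannot improve on it.

\begin{lemma}\label{L:GAME}
We have
\[
\Lambda(G,f)-L\sqrt{\frac{\ln k}{2T}}-\delta(q)\le\E_t\val(t)\le\Lambda(G,f),
\]
where $\delta(q)$ depends only on $q$, $k$ and $L$, and tends to $0$ as $q\to\infty$.
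\end{lemma}

\begin{proof}
Under an optimal strategy as above, the colors of round $s$ are independent given $Y_{<s}$. So $\H(Y)=\sum_v\E h(a_v)$, and the upper bound follows from \eqref{GIBBS}.

For the lower bound, let $X$ have the Gibbs distribution, for which \eqref{GIBBS} is an equality. Fix $t$. For $v\in V_s$, let $p_v$ be the conditional law of $X_v$ given $X_{<s}$. Let $\kappa_s$ be the relative entropy of the conditional law of $(X_v:v\in V_s)$ with respect to the product of the $p_v$. By the chain rule,
\begin{equation}\label{KAPPA}
\E\sum_s\kappa_s=\sum_v\H(X_v\mid X_{<t(v)})-\H(X).
\end{equation}
Round $p_v$ to a distribution with denominator $q$, and let $a_v$ be a rule that produces it. The rounding error is at most $k/q$ in total variation. Also $h(a_v)\ge\H(p_v)-\delta'(q)$, where $\delta'(q)\to0$ by uniform continuity of entropy.

By Marton's inequality, given $X_{<s}$ we can couple $(X_v:v\in V_s)$ with the independent colors $(Y_v:v\in V_s)$ produced by these rules, so that the expected number of disagreements is at most $\sqrt{|V_s|\kappa_s/2}+|V_s|k/q$.

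The player builds a private copy of $X$. In round $s$ she plays the rules determined by $X_{<s}$, observes the new colors $Y_v$, and draws $(X_v:v\in V_s)$ from the coupling, conditionally on what she observed. The resulting $X$ has the Gibbs distribution. By the Cauchy--Schwarz inequality, \eqref{KAPPA} and Lemma \ref{L:ORDER}, the expected Hamming distance between $X$ and $Y$, averaged over $t$, is at most
\[
\sqrt{\frac n2\,\E_t\E\sum_s\kappa_s}+\frac{nk}q\le n\sqrt{\frac{\ln k}{2T}}+\frac{nk}q.
\]
Moreover, $\sum_v\E\H(p_v)\ge\H(X)$, because \eqref{KAPPA} is nonnegative. Her expected payoff is therefore at least
\[
\E f(G/X)+\frac{\H(X)}n-L\sqrt{\frac{\ln k}{2T}}-\frac{Lk}q-\delta'(q).
\]
The first two terms add up to $\Lambda(G,f)$.
\end{proof}

It remains to let the player see all coins in advance without gaining from this. We make each of her choices serve for many independent continuations. This is how Babai and Moran \cite{BM} reduce the number of rounds of an Arthur--Merlin game.

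\begin{proof}[Proof of Proposition \ref{P:GROUND}]
Consider the tree of words of length at most $T$ over $[b]$. The label $U(v)$ consists of the round $t(v)$ and an independent coin $\xi_z(v)$ for each nonempty word $z$. A color of $v$ consists of a rule $a_z(v)$ for each word $z$ of length less than $T$.

A word $z_1\dots z_T$ specifies a play of the game, in which a node $v\in V_s$ uses the rule $a_{z_1\dots z_{s-1}}(v)$ and the coin $\xi_{z_1\dots z_s}(v)$. Let $g$ be the average of the payoffs \eqref{PAY} of these $b^T$ plays. In each play, the rule and the outcome at $v$ are functions of the label and color of $v$. Hence $g$ is a continuous function of the quotient of $(G,U)$, and this function does not depend on $G$.

Fix $t$. For a coloring $y$ of $V_1\cup\dots\cup V_s$, let $v_s(y)$ be the value of the rest of the game. Thus $v_T(y)=f(G/y)$, and
\[
v_{s-1}(y)=\max_a\Bigl(\frac1n\sum_{v\in V_s}h(a_v)+\E_\xi v_s(y,a(\xi))\Bigr),
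\]
where $a$ runs over the choices of rules on $V_s$. Define random variables by $W_T(y)=f(G/y)$ and
\begin{equation}\label{W}
W_{s-1}(y)=\max_a\Bigl(\frac1n\sum_{v\in V_s}h(a_v)+\frac1b\sum_{i=1}^bW_s^{(i)}(y,a(\xi^{(i)}))\Bigr).
\end{equation}
Here the coins $\xi^{(i)}$ and the copies $W_s^{(i)}$ of $W_s$ are all independent. Rules at different words are chosen freely, so $W_0=\Gamma((G,U),g)$. Also $v_0=\val(t)$.

Fix $y$ and $a$ in \eqref{W}. The $i$-th summand is a maximum, over the rules in a subtree, of an average payoff. Changing all coins of one node $v$ changes the outcome of each play at $v$ only, and so changes this summand by at most $L/n$. The $b$ summands are independent. By bounded differences, their average $R_a$ satisfies
\[
\E e^{\lambda(R_a-\E R_a)}\le e^{\lambda^2L^2/(8nb)}.
\]
There are at most $k^{qn}$ choices of $a$. Hence for $\lambda>0$,
\[
\E\max_a(R_a-\E R_a)\le\frac{qn\ln k}\lambda+\frac{\lambda L^2}{8nb}.
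\]
The infimum of the right side is $\rho=L\sqrt{q\ln k/(2b)}$. So exchanging the expectation and the maximum in \eqref{W} changes the value by an amount between $0$ and $\rho$. By downward induction on $s$,
\[
v_s(y)\le\E W_s(y)\le v_s(y)+(T-s)\rho.
\]
Take $s=0$, average over $t$, and apply Lemma \ref{L:GAME}. This gives
\[
\bigl|\Lambda(G,f)-\E\,\Gamma((G,U),g)\bigr|\le L\sqrt{\frac{\ln k}{2T}}+\delta(q)+TL\sqrt{\frac{q\ln k}{2b}}.
\]
Choosing $T$, then $q$, then $b$ makes the right side at most $\eps$.
\end{proof}

\subsection{Neighborhoods via views}

Next we show how a quotient can verify claims about neighborhoods. We use the views of distributed computing \cite{YK}. Fix $r$, put $R=r+1$, and let $\Delta$ bound the size of a ball of radius $2R$.

Call a node of a marked graph {\it ambiguous} if two of its neighbors have the same mark. Suppose that no node at distance less than $R$ from $v$ is ambiguous. Then a walk of length at most $R$ from $v$ is determined by the word formed by the marks of its successive steps. Given a coloring $c:V(G)\to C$, the {\it view} from $v$ is the partial function that assigns to this word the color at the end of the walk.

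Let $\WW$ be the finite set of partial functions from words of length at most $R$ to $C$ whose domain is nonempty and closed under taking prefixes. The {\it degree} of such a function is the number of one-letter words in its domain. A coloring $\tau:V(G)\to\WW$ has the {\it root coloring} $c(v)=\tau_v(\emptyset)$.

An ordered adjacent pair $(v,w)$ is {\it consistent} if $\tau_v(m(w)z)=\tau_w(z)$ for all words $z$ of length less than $R$, where one side must be defined exactly when the other is. Put
\[
\df(\tau)=\frac1n\Bigl(\#\{\text{inconsistent pairs}\}+\Bigl|\sum_v(\deg\tau_v-\deg v)\Bigr|\Bigr).
\]
This is a continuous function of $G/\tau$.

\begin{lemma}\label{L:VIEW}
Let $A=3D\Delta$, and suppose that at most $\eta n$ nodes are ambiguous.

{\rm(a)} Every $c$ is the root coloring of some $\tau$ with $\df(\tau)\le A\eta$.

{\rm(b)} For every $\tau$, at all but $A(\eta+\df(\tau))n$ nodes $v$ the view of the root coloring exists and equals $\tau_v$.
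\end{lemma}

\begin{proof}
(a) Let $\tau_v$ be the view from $v$ where it exists. At the other nodes, of which there are at most $\Delta\eta n$, define $\tau_v$ on the empty word only. Each such node accounts for at most $2D$ inconsistent pairs, and for at most $D$ in the degree sum. The remaining nodes contribute nothing.

(b) Let $S$ be the set of nodes $v$ that are ambiguous or begin an inconsistent pair $(v,w)$. Then $|S|\le(\eta+\df(\tau))n$. For $v\notin S$, the domain of $\tau_v$ contains the distinct marks of the neighbors of $v$, so $\deg\tau_v\ge\deg v$. The sum of these excesses is at most $n\,\df(\tau)+D|S|$. Call $v$ {\it sound} if $v\notin S$ and $\deg\tau_v=\deg v$. It follows that all but $(D+2)(\eta+\df(\tau))n$ nodes are sound.

At a sound node $v$, the value $\tau_v(xz)$ equals $\tau_w(z)$ if the letter $x$ is the mark of a neighbor $w$, and is undefined otherwise. Views satisfy the same recursion. By induction on the length of the word, $\tau_v$ is the view from $v$ whenever all nodes at distance less than $R$ from $v$ are sound. Each unsound node spoils at most $\Delta$ nodes $v$, which proves (b).
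\end{proof}

A view does not show which walks end at the same node. Suppose, however, that the nodes have {\it names}, which are part of their marks or of their colors, and that the names in $B(v,R)$ are distinct. Then $m(v)$ and the view from $v$ determine the marked and colored ball $B(v,r)$. Its nodes are the names reached by words of length at most $r$. Two of them are adjacent if they are reached by a word and by a one-letter extension of it.

Extend this decoding arbitrarily to all pairs consisting of a mark and an element of $\WW$. Let $\widehat P(\tau)$ be the distribution of the ball decoded at a uniform random node. It is a linear function of $G/\tau$.

\subsection{Proof of Theorem \ref{T:LABEL}}

The quotient $G/\sigma$ is a linear function of $P_1(G,\sigma)$, so (b) implies (a). For $\beta>0$ we have
\[
\Gamma(G,f)\le\frac{\Lambda(G,\beta f)}\beta\le\Gamma(G,f)+\frac{\ln k}\beta,
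\]
so (c) implies (a).

Assume (a). Apply Proposition \ref{P:GROUND} to $G_j$ with random marks from $[\ell]$, and take expectations over these marks. The old and new marks together are uniform on $[\ell]\times[\ell']$. Thus for every $\eps>0$, the sequence $\E\Lambda(G_j,f)$ stays within $\eps$ of a convergent sequence. This proves (c).

To prove (b), let $f$ be an $L$-Lipschitz function of the distribution of $k$-colored $r$-balls with marks in $[\ell]$. Use random marks from $[\ell]\times[\ell']$, let $f$ ignore their second coordinate, and let the marks serve as names. Let $\eta$ be the fraction of nodes $v$ for which two nodes of $B(v,R)$ have the same mark. Then $\E\eta\le\Delta^2/\ell'$, and at most $\eta n$ nodes are ambiguous.

Take $C=[k]$ and $g(G/\tau)=f(\widehat P(\tau))-LA\,\df(\tau)$. If $\tau$ has root coloring $\sigma$, then Lemma \ref{L:VIEW}(b) gives
\[
\bigl|f(\widehat P(\tau))-f(P_r(G,\sigma))\bigr|\le L(A+1)\eta+LA\,\df(\tau).
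\]
Hence $\Gamma(G,g)\le\Gamma_r(G,f)+L(A+1)\eta$. Applying Lemma \ref{L:VIEW}(a) to an optimal $\sigma$, we also get
\[
\Gamma(G,g)\ge\Gamma_r(G,f)-L(A+1+2A^2)\eta.
\]
The constants do not depend on $\ell'$. By (a), the sequence $\E\Gamma_r(G_j,f)$ therefore stays within $O(1/\ell')$ of a convergent sequence, for every $\ell'$. This proves (b).\qed

\section{Without ambiguous nodes, LD-convergence implies local-global convergence}

\begin{theorem}\label{T:PORT}
An LD-convergent sequence of marked graphs with bounded degree and no ambiguous nodes is local-global convergent.
\end{theorem}

Every graph can be marked in this way with $D^2+1$ marks, by a greedy coloring of its square. So the sequence in Theorem \ref{T:NO} loses its LD-convergence under every such marking from a fixed finite set.

The marks need not be distinct on large balls, so they cannot serve as names. We let the colors supply names, and use entropy to keep these distinct. This is related to the way nearly complete targets detect subgraphs in \cite{BCKL}.

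\begin{proof}
Let $f$ be an $L$-Lipschitz function of the distribution of $k$-colored $r$-balls, with $0\le f\le1$ and $L\ge1$, and let $\eps>0$. Take $C=[k]\times[M]$. A root coloring is then a pair $(\sigma,u)$, and we use $u$ for the names. Put
\[
g(G/\tau)=\beta f(\widehat P(\tau))-\lambda\,\df(\tau),\qquad\beta=\frac{1+\ln k}\eps,
\]
where the decoded balls keep only the marks and $\sigma$. We shall choose $M$, then a small $\rho>0$, then $\lambda$, all independently of $G$.

Say that $v$ has a {\it clash} if $u$ is not injective on $B(v,R)$. Call $u$ {\it bad} if at least $\delta n$ nodes have a clash, where $\delta=\eps/L$. Order the nodes, and call a node a {\it repeat} if it has the same name as an earlier node within distance $2R$. A bad $u$ has at least $\delta n/\Delta$ repeats.

Reveal a uniform random $u$ in this order. Given the past, each node is a repeat with probability at most $\Delta/M$. Hence, for sufficiently large $M$,
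\begin{equation}\label{BAD}
\P(u\text{ is bad})\le2^n(\Delta/M)^{\delta n/\Delta}\le e^{-\beta n}.
\end{equation}
The expected fraction of nodes with a clash is at most $\Delta^2/M$. So we may also assume that at least half of all $u$ are not bad.

Combine an optimal $\sigma$ with each $u$ that is not bad, and let $\tau$ consist of the true views. Then $\df(\tau)=0$, and we obtain
\[
\Lambda(G,g)\ge\ln M+\beta(\Gamma_r(G,f)-\eps)-\frac{\ln2}n.
\]

For the upper bound, note that by Lemma \ref{L:VIEW}(b), a coloring $\tau$ with $\df(\tau)\le\rho$ differs from the views of its root coloring at no more than $A\rho n$ nodes. Choose $\rho\le\delta/A$ so small that each root coloring belongs to at most $e^n$ such colorings. Choose $\lambda$ so that $\lambda\rho\ge\beta+\ln|\WW|$. Split the sum defining $e^{n\Lambda(G,g)}$ into three parts.
\begin{itemize}
\item The terms with $\df(\tau)>\rho$ contribute at most $|\WW|^ne^{(\beta-\lambda\rho)n}\le1$.
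\item By \eqref{BAD}, the terms with $\df(\tau)\le\rho$ and bad $u$ contribute at most $(ekM)^n$.
\item There are at most $(ekM)^n$ other terms. In each of them the decoding is correct at all but $2\delta n$ nodes, so $f(\widehat P(\tau))\le\Gamma_r(G,f)+2\eps$.
\end{itemize}
Since $1+\ln k=\beta\eps$, it follows that
\[
\Lambda(G,g)\le\ln M+\beta(\Gamma_r(G,f)+3\eps)+\frac{\ln3}n.
\]
Thus $\Gamma_r(G_j,f)$ is within $3\eps+o(1)$ of the convergent sequence $(\Lambda(G_j,g)-\ln M)/\beta$. As $\eps$ was arbitrary, it converges.
\end{proof}

\section{Questions to think about}

Three problems are suggested by these results.

\medskip\noindent
{\bf Removing the labels.} We have not decided whether local-global convergence alone implies LD-convergence, or even right-convergence. By Theorem \ref{T:LABEL}, both would follow if every local-global convergent sequence remained so after adding random labels. The difficulty is that local-global convergence describes the labelings that look random locally, but does not single out the typical ones among them.

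\medskip\noindent
{\bf Expanders.} The graphs in Theorem \ref{T:NO} have many components, and we used this to pass from free energies to large deviations. Is there an LD-convergent sequence of expanders that is not local-global convergent?

\medskip\noindent
{\bf What counting sees.} Theorem \ref{T:NO} shows that an LD limit does not determine the statistics of colored stars. By Theorem \ref{T:PORT}, it determines all colored neighborhood statistics once neighbors can be told apart. Which functions $\Gamma_r(\cdot,f)$ are determined by the LD limit of an unmarked sequence?

\end{document}
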